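\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\KU}{\mathbf{KU}}
\DeclareMathOperator{\Hom}{Hom}
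\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[The Atiyah--Segal map for special groups]{The topological Atiyah--Segal map for virtually special groups and $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological Atiyah--Segal map compares families of finite dimensional unitary representations of a discrete group $G$ with the $K$--theory of $BG$. Ramras proved that it is an isomorphism in positive degrees for surface groups. We show that for every torsion-free virtually compact special group, its kernel and cokernel are annihilated by a power of the Bott element. In particular, it is integrally surjective in all large degrees.

For a closed aspherical $3$--manifold, we show that the map becomes an isomorphism after inverting the Bott element exactly when the manifold admits a nonpositively curved metric. For right-angled Artin groups and flat manifold groups of dimension $d$, it is an isomorphism in all degrees above $d-2$.
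\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$, the completion theorem of Atiyah and Segal~\cite{AS} says that the bundles coming from representations span a dense subgroup of $K^0(BG)$. When $BG$ is a finite complex, these bundles give only torsion classes in reduced $K$--theory, and one has to let the representations move in families. Carlsson's \emph{deformation $K$--theory} $\K(G)$ is the spectrum assembled from such families. Ramras~\cite{R} constructed the \emph{topological Atiyah--Segal map}
$$\alpha_m\colon \K_m(G)\longrightarrow K^{-m}(BG),\qquad m\geq 0,$$
which sends a family over $S^m$ to its associated bundle over $S^m\times BG$.

His positive result is that $\alpha_m$ is an isomorphism for $m\geq 1$ when $G$ is the fundamental group of a compact aspherical surface~\cite[Theorem 6.4]{R}. The proof rests on Yang--Mills theory. In the other direction, he shows that for the Heisenberg group $\alpha_m$ has a kernel of infinite rank and is not surjective for odd $m$. He also shows that $\alpha_{d-2}$ is never surjective when $H^d(G;\Q)\neq 0$~\cite[Theorem 6.1]{R}.

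The best one can ask for in general is therefore an isomorphism for $m>\operatorname{cd}G-2$, as in the Quillen--Lichtenbaum conjecture. The counterpart of Thomason's theorem~\cite{Th} would be an isomorphism after inverting the Bott element $\beta\in\pi_2\ku$. We prove the latter, in a uniform form, for a large class of groups, and the former for two subclasses.

\begin{itemize}
\item In Section~\ref{special-sec} we prove the main result (Theorem~\ref{main}). \emph{If $G$ is torsion-free and virtually compact special, then a single power of $\beta$ annihilates the kernel and cokernel of $\alpha_*$.} Thus
$$\K_*(G)[\beta^{-1}]\cong K^{-*}(BG),$$
and $\alpha_m$ is surjective for all large $m$. The groups covered include surface groups, fundamental groups of finite volume hyperbolic $3$--manifolds, and all torsion-free cocompactly cubulated hyperbolic groups~\cite{Ag,Wi}.

\item In Section~\ref{3-sec} we treat all closed aspherical $3$--manifolds, whose groups need not be virtually compact special. \emph{The same conclusion holds if and only if the manifold admits a nonpositively curved metric} (Theorem~\ref{3-thm}). In every other case the kernel of $\alpha_m$ has infinite rank for all even $m$, as it does for the Heisenberg manifold.

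\item In Sections~\ref{circle-sec} and~\ref{prev-sec} we show that \emph{$\alpha_m$ is an isomorphism for all $m>\operatorname{cd}G-2$ when $G$ is a right-angled Artin group or a flat manifold group} (Theorems~\ref{raag} and~\ref{poly}). For right-angled Artin groups it is an isomorphism in no other degree.
\end{itemize}

We do not obtain this last range for all virtually compact special groups. In particular, we do not know whether $\alpha_m$ is injective for large $m$ before $\beta$ is inverted (Question~\ref{QL}).

The main tool is a Mayer--Vietoris theorem for graphs of groups (Theorem~\ref{MV}). Deformation $K$--theory is excisive for free products~\cite{Rexc}, but not for amalgams, even in surface groups~\cite{RYM}. We show that the failure is annihilated by $\beta^2$ whenever the vertex and edge groups are virtual retracts. A second argument, using Adams operations, passes from a subgroup of finite index to the whole group (Theorem~\ref{descent}). No gauge theory is used.

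\section{Families of representations}\label{fam-sec}

In this section we describe $\K(G)$ in a form suited to functorial constructions. Groups are finitely generated, representations are finite dimensional and unitary, and $\T\subset\C$ is the unit circle.

\subsection{Spectra associated to families}
For a compact polyhedron $S$, let $\cR(G)(S)$ be the category of Hermitian vector bundles over $S$ with a fiberwise unitary action of $G$. This is an additive $C(S)$--linear $*$--category in which projections have images, and it is contravariant in $S$. We call any such assignment $S\mapsto\cC(S)$ a \emph{category of families}. Another example is the category $\cV(X)(S)$ of Hermitian bundles over $S\times X$.

A \emph{linear functor} $\cC\to\cD$ is a collection of $C(S)$--linear $*$--functors compatible with pullback. It automatically commutes with direct sums and with tensoring by bundles over $S$. Natural transformations are also required to be compatible with pullback. Isomorphisms are unitary and projections are orthogonal.

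Direct sum makes $|[n]\mapsto B\operatorname{Iso}\cC(\Delta^n)|$ an $E_\infty$--space. We write $K\cC$ for the connective spectrum obtained by group completion. It is a $\ku$--module by multiplicative infinite loop space theory~\cite{GGN}. Since bundles over simplices are trivial, the space attached to $\cR(G)$ is $\coprod_n\Hom(G,U(n))_{hU(n)}$, and so $K\cR(G)\simeq\K(G)$. By~\cite[Corollary 2.8]{R}, the Grothendieck group of homotopy classes of families over $S^m$, $m>0$, is $\K_0(G)\oplus\K_m(G)$.

Let $\cK(X)$ be the connective cover of the function spectrum $\KU^{X_+}$. There is a natural map $K\cV(X)\to\cK(X)$, which is an equivalence when $X$ is a finite complex. Passing to associated bundles gives a map of $\ku$--modules
$$\alpha=\alpha^G\colon\K(G)\longrightarrow\cK(BG)$$
that respects tensor products. On homotopy groups it is Ramras's map, by~\cite[Theorem 5.3]{R}.

We will use the following formal properties. The functor $K$ preserves finite products. It takes direct sums of linear functors to sums of $\ku$--module maps, and natural isomorphisms to homotopies. A continuous family of linear functors indexed by a space $T$ induces a map $T_+\wedge K\cC\to K\cD$.

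In particular, a linear functor $F$ with a loop $(a_z)_{z\in\T}$ of natural automorphisms induces $(\T\times S^1)_+\wedge K\cC\to K\cD$. Let $\langle a\rangle\colon\Sigma^2K\cC\to K\cD$ be the component on the top cell of the torus. For a natural projection $p$ of $F$, put $z^p=1-p+zp$. Then
\begin{equation}\label{bott}
\langle z^p\rangle=\pm\beta\cdot K(pF).
\end{equation}
Indeed, on the summand $(1-p)F$ the family is constant, and on $pF$ it is the tensor product with a line bundle of degree $\pm1$ over the torus.

\begin{definition}
A map of $\ku$--modules is a \emph{$\beta$--equivalence} if a single power of $\beta$ annihilates its kernel and cokernel on all homotopy groups. A group $G$ has \emph{property} (AS) if $BG$ is homotopy equivalent to a finite complex and $\alpha^G$ is a $\beta$--equivalence.
\end{definition}

The graded $\Z[\beta]$--modules annihilated by some power of $\beta$ form a Serre class. Hence $\beta$--equivalences satisfy two-out-of-three, and they are closed under retracts, finite products and cofibers.

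\subsection{Cofinal subgroups}

\begin{definition}
A linear functor $\rho\colon\cC\to\cD$ is \emph{cofinal} if there are a linear functor $J\colon\cD\to\cC$ and a natural isometric embedding $j\colon W\to\rho JW$. A subgroup $H\leq G$ is \emph{cofinal} if restriction $\cR(G)\to\cR(H)$ is cofinal.
\end{definition}

A \emph{virtual retract} of $G$ is a retract of a subgroup of finite index.

\begin{lemma}\label{cof}
\begin{enumerate}
\item Cofinality is transitive, and a cofinal subgroup of $G$ is cofinal in every intermediate subgroup.
\item Subgroups of finite index and virtual retracts are cofinal.
\item If $G'\leq G$ has finite index and $H'=H\cap G'$ is cofinal in $G'$, then $H$ is cofinal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), take $J$ to be induction, or pullback along a retraction. For (3), let $J'$ be the given functor and put $JW=\Ind_{G'}^GJ'(W|_{H'})$. Then $JW|_H$ contains $\Ind_{H'}^H(W|_{H'})$, which contains $W$.
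\end{proof}

For $\rho\colon\cC\to\cD$, let $\cE^k(\rho)$ be the category of tuples $(V,p_1,\dots,p_k)$, where $V\in\cC$ and the $p_i$ are mutually orthogonal projections of $\rho V$. The next lemma uses a rotation of the kind familiar from Cuntz's work on free products~\cite{Cu}.

\begin{lemma}\label{add}
If $\rho$ is cofinal, then $(V,p_1,\dots,p_k)\mapsto(V,\operatorname{im}p_1,\dots,\operatorname{im}p_k)$ induces an equivalence $K\cE^k(\rho)\to K\cC\times(K\cD)^k$.
\end{lemma}

\begin{proof}
Given $W_1,\dots,W_k\in\cD$, put $U=\bigoplus JW_i$, and let $q_i$ be the projection of $\rho U$ onto $jW_i$. The formula
$$(V,W_1,\dots,W_k)\longmapsto(V,0)+(U,q)-(U,0)$$
defines a right inverse on spectra. Now start from $(V,p)$ and take $W_i=\operatorname{im}p_i$. For $0\leq\theta\leq\pi/2$, the isometries
$$W_i\longrightarrow\rho V\oplus\rho U,\qquad w\longmapsto(\cos\theta\cdot w,\ \sin\theta\cdot jw),$$
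have mutually orthogonal images. The projections onto these images give a path of linear functors from $(V,p)\oplus(U,0)$ to $(V,0)\oplus(U,q)$. So the right inverse is also a left inverse.
\end{proof}

\section{Graphs of groups}\label{MV-sec}

In this section we prove an analogue for deformation $K$--theory of Pimsner's exact sequence for groups acting on trees~\cite{Pi}. The inverse map comes from bending representations along the edge groups, as in~\cite{JM}.

Let $G$ be the fundamental group of a finite connected graph of groups, with oriented edges. Put $\cR_0=\prod_v\cR(G_v)$ and $\cR_1=\prod_e\cR(G_e)$. The two ends of the edges give restriction functors $d_0,d_1\colon\cR_0\to\cR_1$. We identify $\cR(G)$ with the category of pairs $(V,t)$, where $V\in\cR_0$ and $t\colon d_0V\to d_1V$ is an isomorphism. Write $\rho(V,t)=V$.

The homotopy coequalizer $C$ of $d_0$ and $d_1$ lies in a cofiber sequence
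$$K\cR_0\xrightarrow{d_0-d_1}K\cR_1\xrightarrow{\ i\ }C\xrightarrow{\ \partial\ }\Sigma K\cR_0.$$
The functor $\rho$ and the homotopy $t$ define $r\colon\Sigma\K(G)\to C$, with $\partial r=\Sigma\rho$. Excision would say that $r$ is an equivalence.

\begin{theorem}\label{MV}
If all vertex and edge groups are cofinal in $G$, then $\beta$ annihilates the kernel of $r_*$ and $\beta^2$ annihilates its cokernel.
\end{theorem}

\begin{construction}
Summing the functors $J$ over the vertices, or over the edges, shows that $\rho$ and $d_0\rho$ are cofinal. Put $\cE_0=\cE^1(\rho)$ and $\cE_1=\cE^1(d_0\rho)$. Define two functors $\cE_0\to\cE_1$ by
$$d_0(V,t,p)=(V,t,d_0p),\qquad d_1(V,t,p)=(V,t,t^{-1}(d_1p)t),$$
and let $\widetilde C$ be the homotopy coequalizer of the induced maps.

Forgetting the projection maps the diagram $\cE_0\rightrightarrows\cE_1$ to the constant diagram on $\cR(G)$. Taking the image of the projection maps it to $\cR_0\rightrightarrows\cR_1$, where $t$ supplies the compatibility with $d_1$. By Lemma~\ref{add}, these two maps identify the diagram of spectra $K\cE_\bullet$ with a product of diagrams. Hence
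$$\widetilde C\simeq\bigl(S^1_+\wedge\K(G)\bigr)\times C.$$
Let $\iota\colon C\to\widetilde C$ be the inclusion of the second factor. It is compatible with $i$ and $\partial$, and its composite with the forgetful map is zero.

For $z\in\T$ define the bending functor
$$b_z\colon\cE_1\longrightarrow\cR(G),\qquad b_z(V,t,q)=(V,tz^q).$$
We have $b_zd_0(V,t,p)=(V,t\,d_0(z^p))$ and $b_zd_1(V,t,p)=(V,d_1(z^p)\,t)$. So $z^p$ is a natural isomorphism $b_zd_0\to b_zd_1$, and we obtain a map $b\colon\T_+\wedge\widetilde C\to\K(G)$. Restricting to the top cell of $\T$ and composing with $\iota$ gives
$$s\colon\Sigma C\longrightarrow\K(G).$$
\end{construction}

\begin{proof}[Proof of Theorem~\ref{MV}]
We establish three identities on homotopy groups:
\begin{equation}\label{three}
sr=\pm\beta,\qquad\partial rs=\pm\beta\partial,\qquad rsi=\pm\beta i.
\end{equation}
The first gives the statement about the kernel. For $y\in\pi_*C$, the second gives $\beta y=\pm rsy+iw$ for some $w$, and the third then shows that $\beta^2y$ is in the image of $r$.

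For the first identity, let $e_0,e_1\colon S^1_+\wedge\K(G)\to\widetilde C$ be induced by equipping a family with the projection $0$ or $1$. By naturality of $r$, the map $\iota r$ is the restriction of $e_1-e_0$ to the top cell of $S^1$. The composite $be_0$ is constant over the torus $\T\times S^1$. The composite $be_1$ is given by the functors $(V,t)\mapsto(V,zt)$ together with the automorphisms $z$.

Thus $be_1$ is the tensor product with a family $\Lambda$ of characters of $\Z$ over the torus, pulled back along the map $G\to\Z$ that counts oriented edges. The underlying line bundle of $\Lambda$ has degree $\pm1$. It follows that $sr$ is multiplication by a class in $\K_2(\Z)$ whose restriction to the trivial group is $\pm\beta$. Since $\K(\Z)\simeq\ku\vee\Sigma\ku$~\cite[Remark 3.2]{R}, this class is $\pm\beta$.

For the second identity we must compute $\rho s$. The map $\rho b$ is given by the functor $(V,t,q)\mapsto V$ on $\cE_1$ and the automorphisms $z^p$ of the functor $(V,t,p)\mapsto V$ on $\cE_0$. Replacing $z^p$ by the identity gives a map that factors through the forgetful map, and so vanishes on $\iota$. On the top cell of $\T$, the difference of the two maps is the boundary map $\widetilde C\to\Sigma K\cE_0$ followed by $\pm\langle z^p\rangle$. By \eqref{bott}, $\rho s=\pm\beta\partial$.

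For the third, recall that a map into $\Sigma^{-1}C$ is a map into $K\cR_0$ together with a homotopy between its two restrictions. On $\T_+\wedge K\cE_1$, the map $rb$ is given by the functor $(V,t,q)\mapsto V$ and the homotopies $tz^q$. Replacing $tz^q$ by $t$ again gives a map that vanishes on $\iota$. On the top cell of $\T$ the difference is $\pm i\langle z^q\rangle$, and \eqref{bott} gives $rsi=\pm\beta i$.
\end{proof}

\begin{corollary}\label{graph}
If all vertex and edge groups are cofinal in $G$ and have property \textup{(AS)}, then $G$ has property \textup{(AS)}.
\end{corollary}

\begin{proof}
The space $BG$ is the associated graph of spaces, so it is homotopy finite. Define $C^{\mathrm{top}}$ like $C$, using the spectra $\cK(BG_v)$ and $\cK(BG_e)$. By excision for $\KU$, the fiber of $\Sigma\cK(BG)\to C^{\mathrm{top}}$ has homotopy in at most one degree, so this map is a $\beta$--equivalence. So are $C\to C^{\mathrm{top}}$, by hypothesis, and $r$. These three maps form a commutative square with $\Sigma\alpha^G$.
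\end{proof}

\section{Circles of eigenvalues}\label{circle-sec}

In this section we make two exact computations by following the eigenvalues of a single group element. The method descends from Harris's proof of Bott periodicity~\cite{Ha}; compare also~\cite{La1}.

Fix an element $c$ of a group $G$. For a nonempty finite set $F\subset\T$, let $\cR_F(G)\subset\cR(G)$ consist of the families in which $c$ never has an eigenvalue in $F$. We order the sets $F$ by reverse inclusion. This poset is contractible, since it is closed under unions.

\begin{lemma}\label{cover}
The map $\hocolim_FK\cR_F(G)\to\K(G)$ is an equivalence.
\end{lemma}

\begin{proof}
The sets $F$ determine invariant open subsets of $\prod_{i=1}^k\Hom(G,U(n_i))$. Those $F$ whose open set contains a given point form a nonempty poset closed under unions, hence a contractible one. By~\cite[Theorem A.3.1]{Lu}, the product is the homotopy colimit of these open sets.

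Let $M_F$ and $M$ be the $E_\infty$--spaces attached to $\cR_F(G)$ and $\cR(G)$. Taking homotopy orbits gives $\hocolim_FM_F^k\simeq M^k$ for all $k\geq0$. The iterated bar constructions therefore satisfy $\hocolim_FB^nM_F\simeq B^nM$, and the lemma follows.
\end{proof}

\subsection{A Gysin sequence}
Let $\chi\colon G\to\Z/n$ be surjective, and let $L$ be the character $e^{2\pi i\chi/n}$. Put
$$\widetilde G=\{(g,k)\in G\times\Z:\chi(g)\equiv k\bmod n\}.$$
The kernel of the projection $\pi\colon\widetilde G\to G$ is generated by the central element $c=(1,n)$. Below, a quotient by $1-L$ means the cofiber of multiplication by $1-L$.

\begin{proposition}\label{gysin}
Suppose that $BG$ is homotopy finite. There are maps
$$\K(G)/(1-L)\longrightarrow\K(\widetilde G),\qquad\cK(BG)/(1-L)\longrightarrow\cK(B\widetilde G),$$
compatible with $\alpha$. The first is an equivalence and the second is a $\beta$--equivalence.
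\end{proposition}

\begin{proof}
For $\theta\in\R$ let $\lambda_\theta(g,k)=e^{2\pi i\theta k/n}$, so that $\lambda_1=\pi^*L$. The family of functors $(\theta,V)\mapsto\pi^*V\otimes\lambda_\theta$ is invariant under the action of $\Z$ generated by $(\theta,V)\mapsto(\theta-1,V\otimes L)$. It induces
$$\K(G)/(1-L)\simeq\bigl(\R_+\wedge\K(G)\bigr)_{h\Z}\longrightarrow\K(\widetilde G).$$
Put $\R_F=\{\theta:e^{2\pi i\theta}\notin F\}$. By Lemma~\ref{cover} and its proof, this map is the homotopy colimit of the maps
\begin{equation}\label{local}
\bigl((\R_F)_+\wedge\K(G)\bigr)_{h\Z}\longrightarrow K\cR_F(\widetilde G).
\end{equation}

A family in $\cR_F(\widetilde G)$ splits canonically according to the arcs of $\T\setminus F$. Lift each arc to an interval in $\R$. On the corresponding summand, $c=e^{2\pi ih}$ for a unique self-adjoint $h$ with spectrum in that interval, and $h$ commutes with $\widetilde G$. Multiplying the action of $(g,k)$ by $e^{-2\pi ihk/n}$ gives an action of $G$. So the summand amounts to a family of $G$--representations with an invariant operator $h$, which we can deform linearly to a scalar. Both sides of \eqref{local} are therefore sums of one copy of $\K(G)$ for each arc, and \eqref{local} is an equivalence.

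For a finite complex $Y$ over $BG$, let $\widetilde Y\to Y$ be the pullback of the circle bundle $B\widetilde G\to BG$. The same formula defines $\cK(Y)/(1-L)\to\cK(\widetilde Y)$. After inverting $\beta$ this is a map of cohomology theories in $Y$. For a point it is the map $S^1_+\wedge\KU\to\KU^{S^1_+}$ given by the Poincar\'e line bundle, which is an equivalence. So it is an equivalence for $Y=BG$. Both spectra are connective and agree with their localizations in degrees at least $2$, so the original map is a $\beta$--equivalence.
\end{proof}

\subsection{Right-angled Artin groups}
We interpret $\alpha^H_{-1}$ as the map $0\to K^1(BH)$.

\begin{proposition}\label{cent}
Let $H\leq A$ be cofinal, with $BH$ and $BA$ homotopy finite, and let $G=A*_H(H\times\Z)$. Then $\alpha^G_m$ is isomorphic to $\alpha^A_m\oplus\alpha^H_{m-1}$ for all $m\geq0$.
\end{proposition}

\begin{proof}
Let $c$ generate $\Z$, and let $\rho\colon\cR(A)\to\cR(H)$ be restriction. A family for $G$ is a family $V$ for $A$ with an automorphism $c$ of $\rho V$. Sliding the eigenvalues of $c$ to the midpoints of the arcs deforms $\cR_F(G)$ onto $\cE^{|F|-1}(\rho)$. Lemma~\ref{add} then gives compatible equivalences
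$$K\cR_F(G)\simeq\K(A)\times\K(H)^{|F|-1},\quad K\cR_F(H\times\Z)\simeq\K(H)\times\K(H)^{|F|-1}.$$
By Lemma~\ref{cover}, restriction identifies the fibers of the split surjections $\K(G)\to\K(A)$ and $\K(H\times\Z)\to\K(H)$. The same holds in topological $K$--theory. Finally, Proposition~\ref{gysin} with $n=1$ gives $\alpha_m^{H\times\Z}\cong\alpha_m^H\oplus\alpha_{m-1}^H$, where the first projection is restriction to $H$.
\end{proof}

\begin{theorem}\label{raag}
Let $A$ be the right-angled Artin group of a finite graph having $c_q$ cliques with $q$ vertices, where $c_0=1$. Then $\K_m(A)$ is free abelian of rank $c_m+c_{m-2}+\cdots$, and $\alpha_m$ is split injective for all $m\geq0$. It is an isomorphism if and only if $m>\operatorname{cd}A-2$.
\end{theorem}

\begin{proof}
Choose a vertex. Let $A_1$ be generated by the other vertices and $A_2$ by its neighbors. Then
\begin{equation}\label{hnn}
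A=A_1*_{A_2}(A_2\times\Z),
\end{equation}
and $A_2$ is a retract of $A_1$. Since $c_q(A)=c_q(A_1)+c_{q-1}(A_2)$, the first two claims follow from Proposition~\ref{cent} by induction. The same induction shows that $K^{-m}(BA)$ is free of rank $\sum_{q\equiv m\,(2)}c_q$. The two ranks agree exactly when $c_{m+2}=0$, that is, when $m+2>\operatorname{cd}A$.
\end{proof}

\section{Virtually special groups}\label{special-sec}

\subsection{Finite extensions}
A group $G$ is \emph{good}, in the sense of Serre, if $G$ and its profinite completion have the same cohomology with coefficients in every finite module. Goodness passes to subgroups of finite index.

\begin{theorem}\label{descent}
Let $G$ be a good group with $BG$ homotopy finite. If a normal subgroup $G'$ of finite index has property \textup{(AS)}, then so does $G$.
\end{theorem}

As in other descent arguments in $K$--theory (see~\cite{CMNN}), the essential point is a nilpotence statement.

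\begin{lemma}\label{nil}
In the situation of Theorem~\ref{descent}, suppose that $G'$ is the kernel of a surjection $\chi\colon G\to\Z/p$, with $p$ prime. Then $1-L$ is nilpotent in $\K_*(G)[\beta^{-1}]$.
\end{lemma}

\begin{proof}
A nonzero class in $H^q(\Z/p;\mathbb F_p)$ with $q>\operatorname{cd}G$ vanishes on $G$. By goodness it vanishes on some finite quotient $Q$ of $G$ through which $\chi$ factors. Hence $Q\to\Z/p$ does not split. Let $N$ be its kernel, and let $I$ be the kernel of the ring map $R(Q)\to\K_*(G)[\beta^{-1}]$. We show that every prime ideal $\mathfrak p\supset I$ contains $1-L$. If $p\in\mathfrak p$ this is clear, because $(1-L)^p\in pR(Q)$. So assume $p\notin\mathfrak p$.

We claim that $\psi^pI\subset\mathfrak p$. Suppose that $\beta^av=0$ in $\K_{2a}(G)$, with $a\geq1$. Exterior powers preserve homotopies of families, so the ring map
$$K_Q^0(S^{2a})=R(Q)\otimes K^0(S^{2a})\longrightarrow\K_0(G)\oplus\K_{2a}(G)$$
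commutes with the operations $\lambda^i$. Its kernel is therefore closed under $\psi^p$. Since $\psi^p(\beta^av)=p^a\beta^a\psi^pv$, we get $p^a\psi^pv\in I$, which proves the claim.

Let $u\in R(Q)$ have dimension zero. Its image in $K^0(BG')$ is nilpotent. By property (AS), some power $u^b$ vanishes in $\K_*(G')[\beta^{-1}]$. Inducing up to $G$ gives $u^b\cdot\C[Q/N]\in I$. As $\psi^p\C[Q/N]=p$, the claim yields $\psi^pu\in\mathfrak p$.

We now use the description of the primes of $R(Q)$ in~\cite[\S11.4]{Se}. There are a prime ideal $\mathfrak l$ of $\Z[e^{2\pi i/|Q|}]$ and an element $g\in Q$, whose order is not in $\mathfrak l$, such that $\mathfrak p=\{v:v(g)\in\mathfrak l\}$. Moreover, the conjugacy classes of such elements are distinguished by characters modulo $\mathfrak l$. We have shown that $u(g^p)\in\mathfrak l$ whenever $u(1)=0$, so $g^p=1$. Since $Q\to\Z/p$ does not split, $g\in N$. Thus $L(g)=1$ and $1-L\in\mathfrak p$.
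\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
Suppose first that $G/G'=\Z/p$ with $p$ prime. The group $\widetilde G\cong G'\rtimes\Z$ is an HNN extension with vertex and edge group $G'$. It contains $G'\times p\Z$ with finite index, so $G'$ is a virtual retract. By Corollary~\ref{graph}, $\widetilde G$ has property (AS).

Let $\Phi$ be the fiber of $\alpha^G$. By Proposition~\ref{gysin}, some power $\beta^a$ annihilates the homotopy of $\Phi/(1-L)$. Therefore
$$\beta^a\pi_*\Phi\subset(1-L)\pi_*\Phi.$$
By Lemma~\ref{nil}, some $\beta^b(1-L)^b$ acts as zero on $\K_*(G)$ and on $\pi_*\cK(BG)$, so its square acts as zero on $\pi_*\Phi$. Hence $\beta^{2ab+2b}\pi_*\Phi=0$, as required.

By induction on the index, the theorem holds whenever $G/G'$ is solvable. In general, Brauer's theorem~\cite[\S10]{Se} gives $1=\sum_E\Ind u_E$ in $R(G/G')$, where $E$ runs over nilpotent subgroups and $u_E\in R(E)$. Let $G_E\leq G$ be the preimage of $E$. By the projection formula,
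$$x=\sum_E\Ind_{G_E}^G\bigl(u_E\cdot x|_{G_E}\bigr)$$
in both theories, and $\alpha$ commutes with each operation in this formula. So $\alpha_*^G$ is a retract of $\bigoplus_E\alpha_*^{G_E}$ as a map of $\Z[\beta]$--modules.
\end{proof}

\subsection{The main theorem}
A group is \emph{compact special} if it is the fundamental group of a compact nonpositively curved special cube complex. This property passes to subgroups of finite index. We need two further facts. A compact special group is a virtual retract of a finitely generated right-angled Artin group~\cite{HW}, and a virtually compact special group is good~\cite[\S3]{MZ}.

\begin{theorem}\label{main}
If $G$ is torsion-free and virtually compact special, then $\alpha^G$ is a $\beta$--equivalence.
\end{theorem}

\begin{proof}
We first show that a subgroup $H$ of finite index in a right-angled Artin group $A$ has property (AS). We use induction on the number of generators of $A$, starting from the trivial group. The splitting \eqref{hnn} is an HNN extension of $A_1$ over $A_2$, and both of these groups are retracts of $A$. The group $H$ acts on the Bass--Serre tree with finite quotient. Each stabilizer has finite index in a conjugate of $A_1$ or $A_2$. It therefore has property (AS) by induction, and it is cofinal in $H$ by Lemma~\ref{cof}. Corollary~\ref{graph} now applies.

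Since $\alpha$ is natural, it follows that compact special groups have property (AS). If $BG$ is homotopy finite, Theorem~\ref{descent} completes the proof.

In general, $G$ is finitely presented and of type $FP$, by Serre's theorem on torsion-free finite extensions. So $BG$ is finitely dominated, and $BG\times S^1$ is homotopy finite. The previous case applies to $G\times\Z$, and $\alpha^G$ is a retract of $\alpha^{G\times\Z}$.
\end{proof}

\begin{corollary}\label{realize}
Let $G$ have property \textup{(AS)}. Then there is an $N\geq1$ such that the kernel of $\alpha_*$ equals the kernel of $\beta^N$, and $\alpha_m$ is surjective for $m\geq2N$. For such $m$, every class in $\widetilde K^0(S^m\wedge BG)$ is the reduced class of the bundle associated to a single family $S^m\to\Hom(G,U(n))$.
\end{corollary}

\begin{proof}
The first statement follows from Bott periodicity for $K^*(BG)$. The second then follows from~\cite[Theorems 3.4 and 5.3]{R}.
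\end{proof}

\section{Relations with previous work}\label{prev-sec}

\subsection{The Heisenberg group}
Lawson showed that the deformation $K$--groups of the Heisenberg group have infinite rank; see~\cite{La2} and~\cite[Proposition 7.5]{R}. Here is a general reason for this behavior in even degrees.

\begin{proposition}\label{obstruct}
Let $G$ be residually finite, with $BG$ homotopy finite. Suppose that $Z_1,\dots,Z_r$ are torsion-free virtually polycyclic subgroups, and that no unitary representation of $G$ is injective on all of them. Then for every even $m\geq0$ the kernel of $\alpha_m$ has infinite rank, and so does its image in $\K_*(G)[\beta^{-1}]$.
\end{proposition}

\begin{proof}
Choose a representation $\rho_0$ that minimizes the sum of the Hirsch lengths of the groups $Z_i\cap\ker\rho_0$. Let $g\neq1$ lie in one of these groups. For any $\rho$, minimality shows that $Z_i\cap\ker(\rho\oplus\rho_0)$ has finite index in $Z_i\cap\ker\rho_0$. So $\rho(g)$ has finite order.

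In a family, the characteristic polynomial of $g$ is thus a continuous function with countable range, and it is locally constant. For each root of unity $\zeta$, the eigenspace $\ker(g-\zeta)$ is therefore a linear functor $\cR(G)\to\cR(1)$. It induces a $\ku$--module map $e_\zeta\colon\K(G)\to\ku$.

Since $g$ has infinite order and $G$ is residually finite, there are representations $V_1,V_2,\dots$ such that $g$ has an eigenvalue $\zeta_n$ on $V_n$ that occurs in no earlier one. The maps $e_{\zeta_n}$ show that the classes $\beta^{m/2}[V_n]$ are linearly independent, even after inverting $\beta$. On the other hand, $K^{-m}(BG)$ is finitely generated.
\end{proof}

\subsection{The range of the isomorphism}
For a crystallographic group $G$ of dimension $d$, Ramras proved that $\beta\colon\K_m(G)\to\K_{m+2}(G)$ is an isomorphism for $m>d-2$~\cite{Rcry}. In the torsion-free case we can now identify these periodic groups.

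\begin{theorem}\label{poly}
Let $G$ be torsion-free and virtually polycyclic. If $G$ is virtually abelian, then $\alpha_m$ is an isomorphism for all $m>\operatorname{cd}G-2$. Otherwise its kernel has infinite rank for every even $m$.
\end{theorem}

\begin{proof}
In the first case, combine the periodicity just quoted with Theorem~\ref{main}. In the second, $G$ has no faithful unitary representation, because virtually solvable subgroups of $U(n)$ are virtually abelian. Apply Proposition~\ref{obstruct} with $Z_1=G$.
\end{proof}

\begin{question}\label{QL}
Let $G$ be torsion-free and virtually compact special. Is $\alpha_m$ an isomorphism for $m>\operatorname{cd}G-2$, or at least for all large $m$?
\end{question}

By Theorem~\ref{main}, the second assertion is equivalent to the vanishing of $\pi_m(\K(G)/\beta)$ for large $m$. These are Lawson's groups $R^{\mathrm{def}}_m(G)$~\cite{La2}. Our methods give no control over them in general.

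\subsection{The Novikov conjecture and approximate representations}
Ramras proposed surjectivity of $\alpha_m$ in high degrees as a strengthening of the strong Novikov conjecture; see~\cite[Theorem 6.2]{R} and~\cite{RWY}. The Novikov conjecture itself was already known for the groups considered here. Corollary~\ref{realize} establishes the stronger property for them, with integer coefficients.

Willett~\cite{Wil} has recently proved an Atiyah--Segal isomorphism for \emph{approximate} representations, and his introduction describes related results of Dadarlat--Glebe and Weinberger--Wu--Yu. Bunke~\cite[\S6.1]{Bu} relates that theory to $\alpha$. Willett's theorem covers all torsion-free amenable groups and all torsion-free compact $3$--manifold groups. Theorems~\ref{poly} and~\ref{3-thm} show that the answer for genuine representations is different.

\section{Aspherical $3$--manifolds}\label{3-sec}

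In this section we prove the following result.

\begin{theorem}\label{3-thm}
Let $M$ be a closed aspherical $3$--manifold, and let $G=\pi_1M$. If $M$ admits a Riemannian metric of nonpositive curvature, then $G$ has property \textup{(AS)}. Otherwise the kernel of $\alpha_m$ has infinite rank for every even $m$, and this persists after inverting $\beta$.
\end{theorem}

Some nonpositively curved $3$--manifolds have groups that are not virtually compact special~\cite{Ti}. We will therefore apply Corollary~\ref{graph} to the torus decomposition. The work lies in showing that its pieces are cofinal.

\subsection{Background}
We use~\cite{AFW} for geometrization and its standard consequences. These include the residual finiteness and goodness of $3$--manifold groups. We also need the following results.

\begin{enumerate}
\item[(a)] The manifold $M$ is nonpositively curved if and only if $G$ virtually embeds in a right-angled Artin group~\cite[Corollary 1.4]{PW}. If it is not, then it has geometry Nil, Sol or $\widetilde{SL}_2$, or it is finitely covered by a non-geometric graph manifold.
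\item[(b)] The group of a finite volume hyperbolic $3$--manifold is virtually compact special~\cite{Ag,Wi}. So is the group of a closed orientable irreducible $3$--manifold all of whose JSJ pieces are hyperbolic~\cite[Main Theorem]{Ti}.
\item[(c)] If a compact special group is hyperbolic relative to finitely generated abelian subgroups, then its relatively quasiconvex subgroups are virtual retracts~\cite[Theorem 1.3]{CDW}. Geometrically finite subgroups of finite volume hyperbolic $3$--manifold groups are virtual retracts, and are separable~\cite{AFW}.
\item[(d)] In a subgroup of a right-angled Artin group, finitely generated abelian subgroups are virtual retracts~\cite{Mi}.
\item[(e)] Given a slope on a cusp of a finite volume hyperbolic $3$--manifold, there is an immersed quasi-Fuchsian surface with nonempty boundary, all of whose boundary curves are multiples of that slope~\cite[Theorem 1.2]{CF}.
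\item[(f)] Let $E$ be a relatively quasiconvex subgroup of a relatively hyperbolic group, and let $T$ be a maximal parabolic subgroup. If $E\cap T\leq T'\leq T$ and all elements of $T'\setminus E$ are sufficiently long, then $\langle E,T'\rangle=E*_{E\cap T}T'$, and this subgroup is relatively quasiconvex~\cite[Theorem 1.1]{MP}.
\item[(g)] If a non-geometric graph manifold is not nonpositively curved, then every homomorphism from its group to $SL_n(\C)$ sends a nontrivial element of some JSJ torus group to a unipotent matrix~\cite{Do}.
\end{enumerate}

A \emph{block} is a compact orientable $3$--manifold with nonempty toral boundary which either has hyperbolic interior of finite volume, or is a product $F\times S^1$ with $\chi(F)<0$. Finite covers of blocks are blocks.

\subsection{Isolating a boundary torus}
Let $\Omega_5=\langle s_1,\dots,s_5\mid s_i^2\rangle$.

\begin{lemma}\label{surfaces}
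Let $N$ be a block with group $P$, let $T\leq P$ be the group of a boundary torus, and let $\psi\colon T\to\Z$ be surjective. In the product case, assume that $\psi$ kills the fiber. Then there are a finite cover $N'$ with group $P'$, a homomorphism $\theta\colon P'\to\Omega_5$ and an integer $e\geq1$ such that
$$\theta(\tau)=(s_1\cdots s_5)^{\psi(\tau)/e}\qquad\text{for }\tau\in T\cap P',$$
and $\theta$ has finite image on every other boundary torus of $N'$.
\end{lemma}

\begin{proof}
It suffices to find five disjoint, two-sided, properly embedded surfaces $S_i\subset N'$ with two properties. Each $S_i$ should meet the torus corresponding to $T\cap P'$ in a single curve, of slope $\ker\psi$. Every other boundary torus should meet at most one $S_i$. We then let $\theta$ record the sequence of surfaces crossed by a loop, numbering them in their cyclic order on the distinguished torus.

If $N=F\times S^1$, take a finite cover of $F$ with at least six boundary circles. Join the distinguished circle to five different circles by disjoint arcs, and multiply the arcs by $S^1$.

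Suppose that $N$ is hyperbolic. By (e) and separability, some finite cover $N_1$ contains a properly embedded, connected, orientable quasi-Fuchsian surface $S$ whose boundary is nonempty and covers the slope $\ker\psi$. After conjugating, $E=\pi_1S$ meets $T$ in a boundary subgroup $\langle\gamma\rangle$. Let $t$ be a high power of an element of $T\cap\pi_1N_1$ outside $\ker\psi$. By (f), the group $\langle E,t\rangle=E*_{\langle\gamma\rangle}\langle\gamma,t\rangle$ is geometrically finite.

Let $H$ be the kernel of the map $\langle E,t\rangle\to\Z/5$ that kills $E$ and sends $t$ to $1$. It is the amalgam along $\langle\gamma\rangle$ of $\langle\gamma,t^5\rangle$ and the five groups $E_i=t^iEt^{-i}$. By (c), $H$ is a retract of a subgroup $P'$ of finite index in $\pi_1N_1$. Since $E_i\leq P'$, the surface $S$ has corresponding homeomorphic lifts $S_i$ to $N'$. Each has its boundary curve $\gamma$ on the distinguished torus.

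An element of $E_i$ that is not conjugate in $E_i$ into $\langle\gamma\rangle$ fixes exactly one vertex of the Bass--Serre tree of $H$. So it is not conjugate in $H$ into $E_j$ for $j\neq i$. Because $H$ is a retract, the same is true in $P'$. It follows that the lifts $S_i$ are distinct, and hence disjoint.

This observation also applies to every nontrivial power of a boundary curve $\delta\neq\gamma$ of $S_i$. Boundary curves on a common torus are parallel, so the torus containing $\delta$ meets no $S_j$ with $j\neq i$. In particular, it is not the distinguished torus. This gives both properties.
\end{proof}

The number five comes from the following variant of the Whitehead lemma; compare~\cite{DV}. An \emph{involution} is a unitary whose square is the identity.

\begin{lemma}\label{five}
If an automorphism $g$ of $W$ is a product of $\ell$ involutions commuting with an automorphism $y$, then $\diag(g,1,\dots,1)$ is a product of five involutions of $W^{\oplus2\ell}$ commuting with $\diag(y,\dots,y)$.
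\end{lemma}

\begin{proof}
Write $g=\sigma_1\cdots\sigma_\ell$ and $g_i=\sigma_1\cdots\sigma_i$, with $g_0=1$. Then $\diag(g,1,\dots,1)$ is the product, in this order, of
\begin{gather*}
\diag(g_{\ell-1},g_{\ell-1}^{-1},\dots,g_0,g_0^{-1}),\qquad\diag(\sigma_\ell,1,\dots,\sigma_1,1),\\
\diag(1,g_{\ell-1},g_{\ell-1}^{-1},\dots,g_1,g_1^{-1},1).
\end{gather*}
The second factor is an involution. Each of the others is a product of two, because
\begin{equation}\label{two}
\begin{pmatrix}h&0\\0&h^{-1}\end{pmatrix}=\begin{pmatrix}0&h\\h^{-1}&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.\qedhere
\end{equation}
\end{proof}

\subsection{Matching the boundary tori}

\begin{proposition}\label{match}
Let $N$ be a block with group $P$ and boundary groups $T_1,\dots,T_k$. Suppose that $\phi=(\phi_1,\phi_2)\colon P\to\Z^2$ restricts to an isomorphism on each $T_i$, and use it to identify $T_i$ with $\Z^2$. Then there is a linear functor $J\colon\cR(P)\to\cR(P)$, containing the identity as a summand, whose restrictions $J|_{T_i}\colon\cR(P)\to\cR(\Z^2)$ are all naturally isomorphic.
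\end{proposition}

\begin{proof}
In the product case, change basis so that $\phi$ sends the fiber $f$ to $(0,1)$.

We write a linear functor $\cR(P)\to\cR(\Z^2)$ as $(W;x,y)$. Here $W$ is a linear functor to vector bundles, and $x,y$ are commuting natural automorphisms. Identify two such functors if they become naturally isomorphic on some subgroup $n\Z^2$, and let $\mathfrak G$ be the resulting Grothendieck group. For a linear functor $E\colon\cR(P)\to\cR(P)$, put $\partial_iE=[E|_{T_i}]\in\mathfrak G$.

Call $\mu\in\mathfrak G$ \emph{movable} if for each $j$ there are a functor $E$, an integer $c\geq1$ and $\nu\in\mathfrak G$ with
$$\partial_jE=\nu+c\mu,\qquad\partial_iE=\nu\quad(i\neq j).$$
Sums of movable elements are movable.

\smallskip
\emph{Step 1. If $x$ is a product of natural involutions commuting with $y$, then $[W;x,y]-[W;1,y]$ is movable.}

Apply Lemma~\ref{surfaces} to $T_j$ and $\psi=\phi_1$, and apply Lemma~\ref{five} to $g=x^e$. We obtain a natural action of $\Omega_5\times\Z$ on $W^{\oplus2\ell}$ in which $s_1\cdots s_5$ acts by $\diag(x^e,1,\dots,1)$ and $\Z$ acts through $y$. Put
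$$E=\Ind_{P'}^P(\theta,\phi_2)^*W^{\oplus2\ell}.$$
For sufficiently divisible $n$, the restriction of $E$ to $nT_i$ has one summand for each coset of $P'$. If $i=j$, then the $c=[T_j:T_j\cap P']$ cosets in $T_jP'$ each contribute $(W;x,y)\oplus(W;1,y)^{\oplus(2\ell-1)}$. Every other coset, for any $i$, belongs to a torus on which $\theta$ has finite image, and it contributes $(W;1,y)^{\oplus2\ell}$. This proves Step 1. When $N$ is hyperbolic, we may also exchange the roles of $x$ and $y$.

\smallskip
\emph{Step 2. There is a linear functor $U$ containing the identity such that $\partial_iU=\nu+\mu_i$, with $\mu_i$ movable and $\nu$ independent of $i$.}

Let $x_i,y_i\in T_i$ correspond to the standard basis of $\Z^2$. In the product case $P=\ker\phi_2\times\langle f\rangle$, with $x_i\in\ker\phi_2$ and $y_i=f$. The free group $\ker\phi_2$ has index two in a free product $\Omega$ of groups of order two. Let $U$ be induction to $\Omega\times\langle f\rangle$ followed by restriction to $P$. Step 1 applies, with $\nu=[U;1,f]$.

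In the hyperbolic case, glue two copies of $N$ along their boundaries by the maps $x_i\mapsto x_i^{-1}$, $y_i\mapsto y_i$. Let $D$ be the group of the resulting closed orientable manifold. It is hyperbolic relative to the torus groups, and its vertex groups are relatively quasiconvex~\cite{BW}. By (b), it has a compact special subgroup $D'$ of finite index. Identify $P$ with the first vertex group. By (c), $P\cap D'$ is a virtual retract of $D'$.

The group $D'$ is in turn a virtual retract of a right-angled Artin group, and the latter has finite index in a right-angled Coxeter group $\Omega$~\cite{DJ}. So $P\cap D'$ is cofinal in $\Omega$. Let $J'$ be a functor witnessing this, and put
$$U'(V)=\Ind_{D'}^D\bigl(J'(V|_{P\cap D'})|_{D'}\bigr).$$
As in Lemma~\ref{cof}(3), the restriction of $U'(V)$ to $P$ contains $V$. Each element of $D$ acts on $U'$ by a permutation of the summands followed by a block diagonal matrix with entries in $\Omega$. It therefore acts by a product of natural involutions.

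Let $U$ be the sum of the restrictions of $U'$ to the two copies of $P$. By the choice of gluing,
$$\partial_iU=[U'\oplus U';\ x_i\oplus x_i^{-1},\ y_i\oplus y_i].$$
By \eqref{two} and Step 1, this is the sum of $[U'\oplus U';1,y_i\oplus y_i]$ and a movable element. Applying Step 1 again, with the coordinates exchanged, proves Step 2 with $\nu=[U'\oplus U';1,1]$.

\smallskip
\emph{Step 3.} For $i\neq j$, choose a functor $E_{ij}$ that realizes $c\mu_i$ at $T_j$. After taking multiples, we may use the same $c$ throughout. Put $J_0=U^{\oplus c}\oplus\bigoplus_{i\neq j}E_{ij}$. Each $\mu_i$ now occurs $c$ times at every torus, so $\partial_jJ_0$ is independent of $j$.

By the definition of $\mathfrak G$, there are $Y\colon\cR(P)\to\cR(\Z^2)$ and $n\geq1$ such that the functors $J_0|_{T_j}\oplus Y$ are all isomorphic on $n\Z^2$. Tensoring with $\C[\Z^2/n\Z^2]$ is the same as restricting to $n\Z^2$ and inducing back. Hence
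$$J=(J_0\oplus\phi^*Y)\otimes\phi^*\C[\Z^2/n\Z^2]$$
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3-thm}]
Suppose that $M$ is nonpositively curved. If it is geometric, its geometry is $\mathbb H^3$, $\mathbb H^2\times\R$ or $\mathbb E^3$, and Theorem~\ref{main} applies. Otherwise some finite cover is a union of blocks along incompressible tori, and by (a) we may assume that its group $G_0$ embeds in a right-angled Artin group. We give each subgroup of finite index in $G_0$ the induced splitting.

By (d), each edge group of $G_0$ is a retract of a subgroup of finite index. Let $G_1$ be normal of finite index in $G_0$ and contained in these finitely many subgroups. Every edge group of $G_1$ then injects into $H_1(G_1;\Q)$. So a generic homomorphism $\phi\colon G_1\to\Z^2$ is injective on all edge groups. Let $\Lambda\cong\Z^2$ be the intersection of their images, and put $G_2=\phi^{-1}(\Lambda)$. Each edge group of $G_2$ maps isomorphically onto $\Lambda$, and is therefore a retract of $G_2$.

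Let $P$ be a vertex group of $G_2$. Proposition~\ref{match} embeds every family $V$ for $P$, naturally, in a family $JV$ whose boundary restrictions are all isomorphic to one family $Y$ for $\Lambda$. Placing $\phi^*Y$ at every other vertex extends $JV$ to $G_2$. Thus $P$ is cofinal in $G_2$.

Let $G_3$ be the normal core of $G_2$ in $G$. Its vertex and edge groups are cofinal by Lemma~\ref{cof}, and they have property (AS) by (b) and Theorem~\ref{main}. By Corollary~\ref{graph}, $G_3$ has property (AS). By Theorem~\ref{descent}, so does $G$.

Now suppose that $M$ is not nonpositively curved. We check the hypothesis of Proposition~\ref{obstruct} in each case listed in (a). For Nil and Sol this was done in the proof of Theorem~\ref{poly}. For $\widetilde{SL}_2$, a subgroup of finite index has a central element $h\neq1$ that is a product of commutators. Taking determinants on its eigenspaces shows that $h$ has finite order in every unitary representation, so we take $Z_1=\langle h\rangle$.

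In the remaining case, let the $Z_i$ be the JSJ torus groups of a graph manifold covering $M$. This cover is not nonpositively curved, by (a). Given a unitary representation $\rho$, apply (g) to $\rho\oplus(\det\rho)^{-1}$. A unipotent unitary matrix is the identity, so $\rho$ fails to be injective on some $Z_i$.
\end{proof}

\end{document}
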